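\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathrm M}
\newcommand{\MM}{\mathbf M}
\newcommand{\RR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Multiparameter Rubio de Francia square functions]{Localization and sharp endpoint bounds\\ for multiparameter\\ Rubio de Francia square functions}
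\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T^\Omega$ be the square function of an arbitrary family of disjoint axis-parallel frequency rectangles in $\R^d$. We study its weighted behavior at the critical exponent $p=2$, in any number of parameters. For strong $A_1$ weights, $T^\Omega$ satisfies a strong modular estimate of type $L^2(\log\log L)^d$, and its $L^p(w)$ norm is $O(|\log(p-2)|^{d/2})$ as $p\downarrow2$. Both powers are optimal for every $d$. The weighted weak type $(2,2)$ inequality, which survives on the line the recent disproof of Rubio de Francia's $A_1$ conjecture, is shown to be false for all $d\geq2$, even in restricted form.

The upper bounds come from a localization inequality for arbitrary weights, in which enlarging the spatial rectangles by a factor $L$ leaves an error of size $\e^{-L}$. It also yields a multiparameter Fefferman--Stein inequality for $T^\Omega$.
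\end{abstract}
\maketitle

\section{Introduction and main results}

Functions with disjoint spectra are orthogonal, and Littlewood--Paley theory asks how much of this orthogonality can be seen locally in space. For arbitrary frequency intervals on the line, Di Plinio, Fl\'orez-Amatriain, Parissis and Roncal \cite{DFPR} gave an answer in the form of a pointwise sparse bound, and drew from it weighted estimates at and above $p=2$. We take up the same question for arbitrary rectangles. Sparse domination of the usual kind is not available in several parameters \cite{BCOR}, and it turns out that its endpoint consequence is false there as well.

A \emph{rectangle} is a product $\omega=\omega_1\times\dots\times\omega_d\subset\R^d$ of bounded intervals of positive length. Given a family $\Omega$ of pairwise disjoint rectangles and $f\in L^2(\R^d)$, put
\[
\widehat{H_\omega f}\coloneqq\ind_\omega\widehat f,\qquad
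T^\Omega f\coloneqq\Big(\sum_{\omega\in\Omega}|H_\omega f|^2\Big)^{1/2}.
\]
This operator is bounded on $L^p(\R^d)$ for $2\le p<\infty$, by Rubio de Francia \cite{RdF} when $d=1$ and by Journ\'e \cite{Jou85} in general. Let $\M_j$ be the uncentered Hardy--Littlewood maximal operator in the $j$-th variable. We write $w\in A_1$ if $w$ is a positive locally integrable function with $\M_jw\le Cw$ almost everywhere for each $j$. This is the strong, or rectangular, $A_1$ class. Finally, set
\[
\ell(t)\coloneqq\log\log(\e^{\e}+t),\qquad t\ge0 .
\]

\begin{theorem}\label{t:A}
Let $d\ge1$, $1\le r<\infty$, and let $w$ be a weight with $w^r\in A_1$. For every family $\Omega$ of pairwise disjoint rectangles and every $f\in L^2(\R^d)$,
\begin{align}
\int_{\R^d}(T^\Omega f-\lambda)_+^2\,w&\lesssim\int_{\R^d}|f|^2\,\ell\Big(\frac{|f|}{\lambda}\Big)^{\frac dr}w, &&\lambda>0,\label{e:mod}\\
\|T^\Omega f\|_{L^p(w)}&\lesssim\Big(\log\frac{\e}{p-2}\Big)^{\frac d{2r}}\|f\|_{L^p(w)},&&2<p\le3.\label{e:Lp}
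\end{align}
The constants depend only on $d$, $r$ and the $A_1$ constant of $w^r$. For every $d$ and $r$, if either exponent is lowered, the corresponding inequality fails for some fixed family $\Omega$ and some fixed weight with $w^r\in A_1$.
\end{theorem}

By Chebyshev's inequality, \eqref{e:mod} implies the case $\beta=d/r$ of
\begin{equation}\label{e:weak}
\lambda^2\,w(\{T^\Omega f>\lambda\})\le C\int_{\R^d}|f|^2\,\ell\Big(\frac{|f|}{\lambda}\Big)^{\beta}w,\qquad\lambda>0 .
\end{equation}
When $d=1$, inequality \eqref{e:weak} holds with $\beta=0$ for all $A_1$ weights; see \cite{Krol14,GRS,DFPR}. With two or more parameters an iterated logarithm is unavoidable.

\begin{theorem}\label{t:B}
Let $d\ge2$, $1\le r<\infty$ and $0\le\beta<(d-1)/r$. There exist a weight $w$ with $w^r\in A_1$ and a family $\Omega$ of pairwise disjoint rectangles such that \eqref{e:weak} fails for every constant $C$, even among functions $f$ for which $|f|$ is a multiple of an indicator. In particular, $T^\Omega$ does not map $L^{2,1}(w)$ into $L^{2,\infty}(w)$.
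\end{theorem}

\subsection{Localization of $T^\Omega$}
The upper bounds are consequences of one inequality that involves no Muckenhoupt condition. Let $\MM\coloneqq\M_1\cdots\M_d$, let $\MM^k$ be its $k$-th iterate, and let $\MM^k_ru\coloneqq(\MM^k(u^r))^{1/r}$.

\begin{theorem}\label{t:C}
There are an integer $k$ and a constant $C$, depending only on $d$, with the following property. For every family $\Omega$ of pairwise disjoint rectangles, every $f\in L^2(\R^d)$, every measurable $u\ge0$, and all real $L,r\ge1$,
\begin{equation}\label{e:loc}
\int_{\R^d}(T^\Omega f)^2u\le CL^{\frac dr}\int_{\R^d}|f|^2\,\MM^k_ru+C\e^{-L}\int_{\R^d}\MM^k(|f|^2)\,\MM^ku .
\end{equation}
\end{theorem}

The first term on the right is the one that exact local orthogonality would produce. The second is a multiparameter substitute for a sparse form with $L^2$ averages. It is of no use at $p=2$, but its coefficient can be made exponentially small at a polynomial price. Already the choice $L=r=1$ gives a Fefferman--Stein inequality.

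\begin{corollary}\label{c:FS}
For $2<p<\infty$ there is an integer $k=k(d,p)$ such that, for all $\Omega$, $f$ and $u$ as in Theorem \ref{t:C},
\[
\int_{\R^d}(T^\Omega f)^pu\lesssim_{d,p}\int_{\R^d}|f|^p\,\MM^ku .
\]
\end{corollary}

\subsection{On the sharpness of the results}
The exponents in Theorem \ref{t:A} are exact. It follows that the power $d/r$ in \eqref{e:loc} cannot be lowered either, since the proof of Theorem \ref{t:A} would inherit any improvement.

Two questions are not settled here. For the weaker inequality \eqref{e:weak}, Theorems \ref{t:A} and \ref{t:B} only place the critical exponent $\beta$ between $(d-1)/r$ and $d/r$ when $d\ge2$. Also, we do not optimize the number $k$ of maximal operators or the dependence of the constants on the weight.

\subsection{Past literature}
Other proofs and variants of Journ\'e's theorem are found in \cite{Soria,Sato,Lacey}. The weighted results at $p=2$ that we know of are one-parameter results. Kr\'ol \cite{Krol14} proved the weak type $(2,2)$ bound for $A_1$ weights on the line. It was quantified by Garg, Roncal and Shrivastava \cite{GRS} through sparse forms, and in \cite{DFPR} through pointwise sparse bounds. Fl\'orez-Amatriain \cite{FA} used the latter to prove Fefferman--Stein inequalities, which contain the case $d=1$ of Corollary \ref{c:FS} with the best value of $k$.

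Rubio de Francia conjectured that $T^\Omega$ is bounded on $L^2(w)$ for $w\in A_1(\R)$. This was verified in \cite{DFPR} for even decreasing weights and for the Walsh model. It was recently disproved in general by Shakhmurov and Shahmurov \cite{SS} and by Kr\'ol \cite{Krol26}. Theorem \ref{t:A} identifies the correction that the conjecture needs, on the scale of powers of $\log\log$, in every number of parameters.

Our proofs borrow several ideas. The passage from a local orthogonality estimate to a weighted one by integration over level sets is that of \cite[Sections 5 and 6]{DFPR}. The successive enlargement of rectangles, and the induction on the number of parameters, go back to Journ\'e \cite{Jou85,Jou86} and Pipher \cite{Pipher}; see also \cite{Lacey}. The reduction to smooth cutoffs for arbitrary weights is in the spirit of Bennett and Harrison \cite{BH}, and the cutoffs themselves are the classical ones of Ehrenpreis. The lower bounds start from the amplification scheme of \cite{SS,Krol26}; the exponential size of its first step is also computed in \cite{SS}. We modify that scheme so that the test function has constant modulus on its support. The square function then has a predictable height at each scale, and one more variable suffices to bring all these heights to a common level. This is the mechanism behind Theorem \ref{t:B}.

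\subsection{Notation and generalities}
We use $\widehat f(\xi)=\int f(x)\e^{-2\pi ix\cdot\xi}\dd x$, and write $h(E)=\int_Eh$ and $\langle h\rangle_R=h(R)/|R|$. For a rectangle $R$, the symbol $tR$ is the concentric rectangle whose sides are $t$ times as long. Dyadic intervals are half-open, and dyadic rectangles are their products. The left endpoint and center of $I$ are $a_I$ and $c_I$, and $I^{(m)}$ is the $m$-th dyadic ancestor of $I$. The space $\R^0$ is a point of unit mass.

We have $\MM h\ge\langle h\rangle_R$ on each rectangle $R$. Any composition of at most $k$ of the operators $\M_j$ is dominated by $\MM^k$ almost everywhere. In Sections \ref{s:shadow} and \ref{s:C}, the letter $k$ denotes an integer depending only on $d$, which may increase from line to line.

The following published results concern the maximal operator $\M$ on the line and an arbitrary weight $v$. They will be applied one variable at a time. Fefferman and Stein \cite{FS} proved that
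\begin{equation}\label{e:FS}
\|\M g\|_{L^s(v)}\lesssim s'\,\|g\|_{L^s(\M v)},\qquad1<s<\infty .
\end{equation}
P\'erez \cite{Perez} proved that
\begin{align}
\int_\R|Sg|^2v&\lesssim\int_\R|g|^2\,\M^3v,\label{e:P1}\\
\int_\R(\M g)^{s'}(\M^{\lfloor s\rfloor+1}v)^{1-s'}&\lesssim_s\int_\R|g|^{s'}v^{1-s'},\qquad1<s<\infty .\label{e:P2}
\end{align}
Here $S$ is a Calder\'on--Zygmund operator. We use \eqref{e:P1} for multipliers whose symbols satisfy $|m^{(i)}(\xi)|\lesssim|\xi-\xi_0|^{-i}$ for $0\le i\le3$ and some $\xi_0$; the bound is uniform in $\xi_0$ by modulation. Iterating \eqref{e:FS} with $s=2$ and using Chebyshev's inequality gives, for $E\subset\R^d$ and $h\geq0$,
\begin{equation}\label{e:halo}
h(\{\MM^n\ind_E\ge c\})\lesssim_{n,c,d}\int_E\MM^{nd}h .
\end{equation}
We also need two standard facts on weights. If $w\in A_1$, then $w^\rho\in A_1$ for some $\rho>1$, by the reverse H\"older inequality on lines; $\rho$ and the new constant depend only on the old constant. If $E\subset\R$ has positive measure and $0<a<1$, then $(\M\ind_E)^a\in A_1(\R)$, by Coifman and Rochberg \cite{CR}.

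\subsection*{Structure of the paper}
Section \ref{s:shadow} contains a covering lemma for arbitrary weights. Theorem \ref{t:C} is proved in Section \ref{s:C}. Section \ref{s:A} deduces Corollary \ref{c:FS} and the upper bounds of Theorem \ref{t:A}. All the lower bounds are in Section \ref{s:B}, which is independent of Sections \ref{s:shadow}--\ref{s:A}.

\section{Shadows of families of rectangles}\label{s:shadow}

The \emph{shadow} $\sh(\mathcal Q)$ of a family of rectangles is their union. We begin with a form of the Journ\'e--Pipher lemma for an arbitrary weight.

\begin{lemma}\label{l:one}
Fix $1\le j\le d$ and an integer $m\ge0$. Let $\mathcal Q$ be a finite family of dyadic rectangles. Suppose that, for each $Q\in\mathcal Q$, the rectangle obtained by replacing the side $Q_j$ with $Q_j^{(m+1)}$ has at most half of its measure in $\sh(\mathcal Q)$. Then, for all $h\ge0$,
\[
\sum_{I}h\big(\sh\{Q\in\mathcal Q:Q_j=I\}\big)\lesssim(m+1)\int_{\sh(\mathcal Q)}\MM^kh .
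\]
\end{lemma}

\begin{proof}
Write points as $(x,y)$, where $x$ is the $j$-th coordinate. For a dyadic interval $I$ let
\[
Y_I\coloneqq\{y:I\times\{y\}\subset\sh(\mathcal Q)\},\qquad Z_I\coloneqq Y_I\setminus Y_{I^{(m+1)}} .
\]
If $I\times Q'\in\mathcal Q$, then $Q'\subset Y_I$, and the hypothesis gives $|Q'\cap Y_{I^{(m+1)}}|\le|Q'|/2$. Hence $|Q'\cap Z_I|\ge|Q'|/2$. Applying \eqref{e:halo} in the variable $y$, for each $x\in I$, we obtain
\[
h\big(\sh\{Q\in\mathcal Q:Q_j=I\}\big)\lesssim\int_{I\times Z_I}\MM^kh .
\]
The sets $I\times Z_I$ lie in $\sh(\mathcal Q)$. For fixed $(x,y)$, the dyadic intervals $I\ni x$ with $y\in Y_I$ form a chain, of bounded lengths, that is closed under passing to smaller intervals containing $x$. Only its $m+1$ largest members satisfy $y\in Z_I$. So the sets $I\times Z_I$ overlap at most $m+1$ times.
\end{proof}

\subsection{Enlargements}\label{ss:enl}
Let $\RR$ be a finite family of dyadic rectangles. To each $R=I_1\times\dots\times I_d\in\RR$ we attach rectangles
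\[
R^{[j]}=\widetilde I_1\times\dots\times\widetilde I_j\times I_{j+1}\times\dots\times I_d,\qquad0\le j\le d,
\]
and for $\RR'\subset\RR$ we write $\sh_j(\RR')\coloneqq\bigcup_{R\in\RR'}R^{[j]}$. Start with $R^{[0]}=R$. Once all the $R^{[j-1]}$ are defined, let $\widetilde I_j$ be the largest dyadic interval containing $I_j$ for which
\[
|R^{[j]}\cap\sh_{j-1}(\RR)|>\tfrac12|R^{[j]}| .
\]
It exists because $I_j$ qualifies and $\sh_{j-1}(\RR)$ has finite measure. Define $m_j(R)\geq0$ by $\widetilde I_j=I_j^{(m_j(R))}$, and put $\widetilde R\coloneqq R^{[d]}$. The sets $\sh_j(\RR')$ increase with $j$, and induction on $j$ gives
\begin{equation}\label{e:enl}
\MM^d\ind_{\sh(\RR)}\ge2^{-d}\quad\text{on }\sh_d(\RR).
\end{equation}

Let $S\subset\{1,\dots,d\}$ be nonempty, let $m=(m_j)_{j\in S}$ be a tuple of nonnegative integers, and let $P\subset\R^S$ be a dyadic rectangle. We denote by $\RR(P,m)$ the family of those $R\in\RR$ with $\prod_{j\in S}I_j=P$ and $m_j(R)=m_j$ for all $j\in S$.

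\begin{lemma}\label{l:pack}
For all $S$ and $m$ as above and all $h\ge0$,
\[
\sum_Ph\big(\sh(\RR(P,m))\big)\lesssim\prod_{j\in S}(m_j+1)\int_{\sh(\RR)}\MM^kh .
\]
\end{lemma}

\begin{proof}
Let $j\in S$, and let $\RR'\subset\RR$ be any subfamily on which $m_j(R)=m_j$. The shadow of $\{R^{[j-1]}:R\in\RR'\}$ is contained in $\sh_{j-1}(\RR)$. By the maximality of $\widetilde I_j$, this family satisfies the hypothesis of Lemma \ref{l:one}. Therefore
\begin{equation}\label{e:step}
\sum_Ih\big(\sh_{j-1}\{R\in\RR':I_j=I\}\big)\lesssim(m_j+1)\int_{\sh_{j-1}(\RR')}\MM^kh .
\end{equation}
Write $S=\{j_1<\dots<j_s\}$. In the sum to be estimated, enlarge $\sh$ to $\sh_{j_1-1}$ and sum over $I_{j_1}$ by \eqref{e:step}, keeping the other sides of $P$ fixed. Next enlarge $\sh_{j_1-1}$ to $\sh_{j_2-1}$ and sum over $I_{j_2}$, and so on. After $s$ steps we reach the bound $\prod_{j\in S}(m_j+1)\int_{\sh_d(\RR)}\MM^kh$. Now use \eqref{e:enl} and \eqref{e:halo}.
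\end{proof}

\section{Proof of Theorem \ref{t:C}}\label{s:C}

\subsection{The wave packet model}
Let $\Lambda\ge1$ and $0<\varepsilon\le1$. A function $\varphi$ on $\R$ is a \emph{$(\Lambda,\varepsilon)$-profile} if
\[
\supp\widehat\varphi\subset[-\tfrac32,\tfrac32],\qquad
|\varphi(t)|\le\begin{cases}(1+|t|)^{-3},&t\in\R,\\ \varepsilon(1+|t|)^{-3},&|t|\ge\Lambda.\end{cases}
\]
Every profile is in particular a $(1,1)$-profile. Fix $(\Lambda,\varepsilon)$-profiles $\varphi_1,\dots,\varphi_d$. Dyadic rectangles $R=\prod I_j$ and $\alpha=\prod\alpha_j$ are \emph{dual}, written $\alpha\sim R$, if $|I_j||\alpha_j|=1$ for all $j$. For such a pair let
\[
\phi_{R,\alpha}(x)\coloneqq\prod_{j=1}^d|I_j|^{-1/2}\varphi_j\Big(\frac{x_j-a_{I_j}}{|I_j|}\Big)\e^{2\pi ic_{\alpha_j}x_j}.
\]
The same notation is used in any subset of the variables. Let $\mathcal A$ be a family of dyadic rectangles with
\begin{equation}\label{e:overlap}
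\sum_{\alpha\in\mathcal A}\ind_{3\alpha}\le B
\end{equation}
for some $B\ge1$, and define
\[
b_R(f)\coloneqq\sum_{\alpha\in\mathcal A,\ \alpha\sim R}|\langle f,\phi_{R,\alpha}\rangle|^2 .
\]

There are two elementary orthogonality estimates. First,
\begin{equation}\label{e:bessel}
\sum_Rb_R(f)\lesssim B\|f\|_2^2 .
\end{equation}
Indeed, for fixed $\alpha$, the Cauchy--Schwarz inequality and the decay of the profiles give $\sum_{R\sim\alpha}|\langle g,\phi_{R,\alpha}\rangle|^2\lesssim\|g\|_2^2$. Apply this to $g=H_{3\alpha}f$ and sum over $\alpha$. Second, for a fixed dyadic rectangle $P=\prod_{j\in S}I_j\subset\R^S$,
\begin{equation}\label{e:single}
\sum_{\sigma\sim P}|\langle g,\phi_{P,\sigma}\rangle|^2\lesssim\int_{\R^S}|g(x)|^2\prod_{j\in S}\Big|\varphi_j\Big(\frac{x_j-a_{I_j}}{|I_j|}\Big)\Big|\dd x ,
\end{equation}
where $\sigma$ runs over \emph{all} dyadic rectangles dual to $P$. To see this, rescale $P$ to the unit cube and put $\varphi=\bigotimes_{j\in S}\varphi_j$. The centers of the rectangles $\sigma$ then form a translate of $\Z^S$. By periodization and Parseval's identity, the left side is at most
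\[
\int_{[0,1)^S}\Big(\sum_{n\in\Z^S}|g\varphi|(x+n)\Big)^2\dd x .
\]
Since $\sum_n|\varphi(x+n)|\lesssim1$, the Cauchy--Schwarz inequality gives \eqref{e:single}.

\begin{proposition}\label{p:carl}
To every finite family $\RR$ of dyadic rectangles in $\R^d$ one can attach a function $\Gamma_\RR\ge0$, depending only on $\RR$, such that
\begin{equation}\label{e:dual}
\int h\,\Gamma_\RR\lesssim\int_{\sh(\RR)}\MM^kh\qquad\text{for all }h\ge0,
\end{equation}
and such that, for all $(\Lambda,\varepsilon)$-profiles, all $\mathcal A$ satisfying \eqref{e:overlap}, and all $f\in L^2(\R^d)$,
\begin{equation}\label{e:carl}
\sum_{R\in\RR}b_R(f)\lesssim B\int_{V_\Lambda(\RR)}|f|^2+B\varepsilon\int|f|^2\,\Gamma_\RR,\qquad V_\Lambda(\RR)\coloneqq\bigcup_{R\in\RR}3\Lambda\widetilde R .
\end{equation}
The constants depend only on $d$.
\end{proposition}

\begin{proof}
We argue by induction on $d$. The proposition has the following consequence, which is all that the inductive step uses. Put $\Delta_\RR\coloneqq\ind_{V_1(\RR)}+\Gamma_\RR$. Then
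\begin{equation}\label{e:ind}
\sum_{R\in\RR}b_R(f)\lesssim B\int|f|^2\Delta_\RR,\qquad\int h\,\Delta_\RR\lesssim\int_{\sh(\RR)}\MM^kh .
\end{equation}
The first bound is \eqref{e:carl} with $\Lambda=\varepsilon=1$. The second follows from \eqref{e:dual} and \eqref{e:halo}, because $\MM^{d+1}\ind_{\sh(\RR)}\ge6^{-d}$ on $V_1(\RR)$ by \eqref{e:enl}. In dimension zero, \eqref{e:ind} is trivial, with $\Delta_\RR=1$ for nonempty $\RR$ and $\Delta_\varnothing=0$. Assume that \eqref{e:ind} holds in all dimensions less than $d$.

\emph{Splitting the tail.} By \eqref{e:bessel}, the part of $f$ supported in $V_\Lambda(\RR)$ contributes the first term of \eqref{e:carl}. We may thus assume that $f$ vanishes on $3\Lambda\widetilde R$ for every $R\in\RR$. By inclusion and exclusion, for each such $R$,
\begin{equation}\label{e:ie}
f=\sum_{\varnothing\ne S\subset\{1,\dots,d\}}(-1)^{|S|+1}f\prod_{j\in S}\ind_{\R\setminus3\Lambda\widetilde I_j}(x_j).
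\end{equation}
Fix $S$, and write points as $(x,y)$ with $x\in\R^S$ and $y\in\R^{S^c}$. For $R\in\RR(P,m)$, the cutoff in the term indexed by $S$ depends only on $P$ and $m$. Call it $\zeta_{P,m}(x)$. The purpose of \eqref{e:ie} is that this term has no cutoff in $y$, so that orthogonality in $y$ is preserved. We have
\begin{equation}\label{e:split}
\sum_{R\in\RR}b_R(f)\lesssim\sum_{S}\sum_m\sum_P\ \sum_{R\in\RR(P,m)}b_R(f\zeta_{P,m}).
\end{equation}

\emph{The inner sum.} Fix $S$, $m$ and $P=\prod_{j\in S}I_j$. Let $\Delta_{P,m}(y)$ be the function given by \eqref{e:ind} for the family $\{R':P\times R'\in\RR(P,m)\}$ in $\R^{S^c}$. For $\sigma\sim P$ put
\[
g_\sigma(y)\coloneqq\int_{\R^S}f(x,y)\zeta_{P,m}(x)\overline{\phi_{P,\sigma}(x)}\dd x .
\]
The family $\{\alpha':\sigma\times\alpha'\in\mathcal A\}$ satisfies \eqref{e:overlap} with the same $B$. Apply \eqref{e:ind} to $g_\sigma$ and this family. As $\Delta_{P,m}$ does not depend on $\sigma$, we can sum the results to get
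\[
\sum_{R\in\RR(P,m)}b_R(f\zeta_{P,m})\lesssim B\int\sum_{\sigma\sim P}|g_\sigma(y)|^2\,\Delta_{P,m}(y)\dd y .
\]
Where $\zeta_{P,m}(x)\neq0$ we have $|x_j-a_{I_j}|\ge\Lambda2^{m_j}|I_j|$ for each $j\in S$. At such points the product of profiles in \eqref{e:single} is at most $\varepsilon2^{-|m|}\chi_P(x)$, where
\[
|m|\coloneqq\sum_{j\in S}m_j,\qquad\chi_P(x)\coloneqq\prod_{j\in S}\Big(1+\frac{|x_j-a_{I_j}|}{|I_j|}\Big)^{-2}.
\]
Hence \eqref{e:single} and \eqref{e:split} yield \eqref{e:carl} with
\[
\Gamma_\RR\coloneqq\sum_{S\ne\varnothing}\sum_m2^{-|m|}\sum_P\chi_P\otimes\Delta_{P,m}.
\]

\emph{Proof of \eqref{e:dual}.} For almost every $y$, we have $\int h(x,y)\chi_P(x)\dd x\lesssim\int_P\MM h(x,y)\dd x$. Applying the second bound of \eqref{e:ind} in $y$, for each $x\in P$, we find
\[
\int h\,(\chi_P\otimes\Delta_{P,m})\lesssim\int_{\sh(\RR(P,m))}\MM^kh .
\]
Sum over $P$ using Lemma \ref{l:pack}. The remaining series $\sum_m2^{-|m|}\prod_{j\in S}(m_j+1)$ converges.
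\end{proof}

\begin{lemma}\label{l:model}
For $(\Lambda,\varepsilon)$-profiles, a family $\mathcal A$ satisfying \eqref{e:overlap}, a bounded function $v\ge0$, and $r\ge1$,
\[
\sum_Rb_R(f)\langle v\rangle_R\lesssim B\Lambda^{\frac dr}\int|f|^2\,\MM^{d+2}_rv+B\varepsilon\int\MM^k(|f|^2)\,\MM v .
\]
\end{lemma}

\begin{proof}
It suffices to bound the sum over a finite family. For $\lambda>0$, let $\RR_\lambda$ consist of its members with $\langle v\rangle_R>\lambda$. The sum equals $\int_0^\infty\sum_{R\in\RR_\lambda}b_R(f)\dd\lambda$. On $\sh(\RR_\lambda)$ we have $\MM v>\lambda$, so \eqref{e:enl} gives $\MM^{d+1}v\ge2^{-d}\lambda$ on each enlargement $\widetilde R$ relative to $\RR_\lambda$. Averaging over $3\Lambda\widetilde R$ and using Jensen's inequality,
\[
\MM^{d+2}(v^r)\ge\MM\big((\MM^{d+1}v)^r\big)\ge(3\Lambda)^{-d}(2^{-d}\lambda)^r\quad\text{on }V_\Lambda(\RR_\lambda).
\]
Proposition \ref{p:carl} therefore gives
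\[
\sum_{R\in\RR_\lambda}b_R(f)\lesssim B\int_{\{6^d\Lambda^{d/r}\MM_r^{d+2}v\,\ge\,\lambda\}}|f|^2+B\varepsilon\int_{\{\MM v>\lambda\}}\MM^k(|f|^2).
\]
Integrate in $\lambda$.
\end{proof}

\subsection{Rough square functions: proof of Theorem \ref{t:C}}
We may assume that $L$ is an integer and, by monotone convergence, that $u$ is bounded. Fix a Schwartz function $\psi_0$ whose Fourier transform equals $1$ on $[-\frac98,\frac98]$ and is supported in $[-\frac{11}8,\frac{11}8]$. Put
\[
\psi(t)\coloneqq\psi_0(t)\left(\frac{\sin(\pi t/(4L))}{\pi t/(4L)}\right)^{L}.
\]
The second factor is the Fourier transform of a probability measure on $[-\frac18,\frac18]$. Thus $\widehat\psi=1$ on $[-1,1]$ and $\supp\widehat\psi\subset[-\frac32,\frac32]$. Moreover, uniformly in $L$,
\begin{equation}\label{e:psi}
|\psi(t)|+|\psi'(t)|\lesssim\begin{cases}(1+|t|)^{-3},&t\in\R,\\ \e^{-L}(1+|t|)^{-3},&|t|\ge4L.\end{cases}
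\end{equation}
For an interval $\alpha$ let $\psi_\alpha(x)\coloneqq|\alpha|\psi(|\alpha|x)\e^{2\pi ic_\alpha x}$, so that $\widehat{\psi_\alpha}=1$ on $2\alpha$. For a rectangle $\alpha$, let $\psi_\alpha$ be the corresponding tensor product.

Given a bounded interval $J$, let $\mathcal W(J)$ be the family of maximal dyadic intervals $\alpha$ with $5\alpha$ contained in the interior of $J$. If $\xi\in3\alpha$, then $\dist(\xi,\partial J)\simeq|\alpha|$, so the intervals $3\alpha$ have bounded overlap. Take a partition of unity $(m_\alpha)$ on the interior of $J$, with $\supp m_\alpha\subset2\alpha$ and $|m_\alpha^{(i)}|\lesssim|\alpha|^{-i}$ for $i\le3$. For independent random signs $\epsilon_\alpha$, let $S_\epsilon$ be the multiplier with symbol $\sum_\alpha\epsilon_\alpha m_\alpha$. Grouping the intervals according to the nearer endpoint of $J$, we see that $S_\epsilon$ is the sum of two operators satisfying \eqref{e:P1}. For finite $\mathcal F\subset\mathcal W(J)$, the function
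\[
\mathbb E\,S_\epsilon\Big(\sum_{\alpha\in\mathcal F}\epsilon_\alpha\,\psi_\alpha*g\Big)
\]
has Fourier transform $\sum_{\alpha\in\mathcal F}m_\alpha\widehat g$, and so tends to $H_Jg$ in $L^2$ as $\mathcal F$ increases. Jensen's inequality, \eqref{e:P1} and Fatou's lemma give
\[
\int_\R|H_Jg|^2v\lesssim\sum_{\alpha\in\mathcal W(J)}\int_\R|\psi_\alpha*g|^2\,\M^3v
\]
for every weight $v$ on the line. Apply this in each variable in turn, and sum over $\omega\in\Omega$. The result is
\begin{equation}\label{e:smooth}
\int(T^\Omega f)^2u\lesssim\sum_{\alpha\in\mathcal A}\int|\psi_\alpha*f|^2\,v,\qquad v\coloneqq\MM^{3d}u,
\end{equation}
where $\mathcal A$ consists of the products $\alpha_1\times\dots\times\alpha_d$ with $\alpha_j\in\mathcal W(\omega_j)$ and $\omega\in\Omega$. Since $\Omega$ is disjoint, \eqref{e:overlap} holds with $B\lesssim1$.

To discretize, recall that the fundamental theorem of calculus in each variable gives
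\[
\sup_{[0,1]^d}|\Phi|^2\lesssim\sum_{\nu\in\{0,1\}^d}\int_{[0,1]^d}|\partial^\nu\Phi(\tau)|^2\dd\tau .
\]
For $R=\prod I_j\sim\alpha$ we use this with
\[
\Phi(\tau)\coloneqq\frac1{|R|}\int f(x)\prod_{j=1}^d\psi\Big(\tau_j-\frac{x_j-a_{I_j}}{|I_j|}\Big)\e^{-2\pi ic_{\alpha_j}x_j}\dd x .
\]
The number $|\Phi(\tau)|$ is the value of $|\psi_\alpha*f|$ at the point $(a_{I_j}+\tau_j|I_j|)_j$. Also $\partial^\nu\Phi(\tau)=|R|^{-1/2}\langle f,\phi^{\nu,\tau}_{R,\alpha}\rangle$, where the wave packets are built from $\varphi_j(t)=\overline{\psi^{(\nu_j)}(\tau_j-t)}$. So the right side of \eqref{e:smooth} is at most a constant times
\[
\sum_{\nu\in\{0,1\}^d}\int_{[0,1]^d}\ \sum_R\sum_{\alpha\in\mathcal A,\ \alpha\sim R}|\langle f,\phi^{\nu,\tau}_{R,\alpha}\rangle|^2\langle v\rangle_R\dd\tau .
\]
By \eqref{e:psi}, after division by an absolute constant, each $\varphi_j$ is a $(5L,\e^{-L})$-profile. Lemma \ref{l:model} now gives \eqref{e:loc}. \qed

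\section{Proof of Corollary \ref{c:FS} and of the upper bounds in Theorem \ref{t:A}}\label{s:A}

In this section $k$ is the integer of Theorem \ref{t:C}.

\subsection{Proof of Corollary \ref{c:FS}}
By truncating $f$ and using Fatou's lemma, we may assume $f\in L^2\cap L^\infty$. We may then assume that $u$ is bounded above and below, by considering $\min(u,n)+1/n$. Let $s=p/2$, and take $g\ge0$ with $\|g\|_{L^{s'}(u^{1-s'})}=1$. Iterating \eqref{e:P2} gives an integer $k'=k'(d,p)$ such that $\|\MM^kg\|_{L^{s'}(v^{1-s'})}\lesssim1$ for $v=\MM^{k'}u$. By Theorem \ref{t:C} with $L=r=1$, H\"older's inequality and \eqref{e:FS},
\[
\int(T^\Omega f)^2g\lesssim\int\MM^k(|f|^2)\,\MM^kg\lesssim\|\MM^k(|f|^2)\|_{L^s(v)}\lesssim\|f\|^2_{L^p(\MM^{kd}v)} .
\]
Take the supremum over $g$. \qed

\subsection{Proof of \eqref{e:Lp}}
Note that $w\in A_1$, by Jensen's inequality. Put $W=w^r$, and choose $1<t<\infty$ so large that $W^{t'}\in A_1$. H\"older's inequality gives $\M_j(gW)\lesssim W\,(\M_j(g^t))^{1/t}$ for $g\ge0$. By iteration,
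\begin{equation}\label{e:pull}
\MM^k(hw)\le\MM_r^k(hw)\lesssim w\,\MM^k_{rt}h,\qquad h\ge0 .
\end{equation}
Let $q\coloneqq(p/2)'=p/(p-2)$, and suppose first that $q\ge2rt$. From \eqref{e:FS} and $w\in A_1$ we get, with constants independent of $q$,
\[
\|\MM^k_{rt}h\|_{L^q(w)}\lesssim\|h\|_{L^q(w)},\qquad\|\MM^k(|f|^2)\|_{L^{p/2}(w)}\lesssim q^{kd}\|f\|_{L^p(w)}^2 .
\]
Apply Theorem \ref{t:C} to $u=hw$, where $h\geq0$ and $\|h\|_{L^q(w)}=1$. By \eqref{e:pull}, H\"older's inequality and duality,
\[
\|T^\Omega f\|^2_{L^p(w)}\lesssim\big(L^{d/r}+\e^{-L}q^{kd}\big)\|f\|^2_{L^p(w)} .
\]
The choice $L=kd\log q$ proves \eqref{e:Lp} for $2<p\le p_0$, where $(p_0/2)'=2rt$. If $p_0<3$, the remaining range follows by interpolation with the case $p=3$, $u=w$ of Corollary \ref{c:FS}. \qed

\subsection{Proof of \eqref{e:mod}}
By homogeneity we may take $\lambda=1$. Choose $\rho>r$ with $w^\rho\in A_1$. For $i\ge0$ set
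\[
t_i\coloneqq\exp(\e^{2^i}),\qquad p_i\coloneqq2+\e^{-2^i},\qquad\delta_i\coloneqq\frac{6}{\pi^2(i+1)^2},
\]
so that $t_i^{p_i-2}=\e$ and $\sum_i\delta_i=1$. Let $f_0=f\ind_{\{|f|\le t_0\}}$ and $f_i=f\ind_{\{t_{i-1}<|f|\le t_i\}}$ for $i\ge1$. Use \eqref{e:Lp} with $\rho$ in place of $r$. Since $i(p_i-2)$ is bounded,
\[
\int(T^\Omega f_i)^{p_i}w\lesssim2^{id/\rho}\int|f_i|^{p_i}w\lesssim2^{id/\rho}\int|f_i|^2w .
\]
We have $T^\Omega f\le\sum_iT^\Omega f_i$ almost everywhere, so the Cauchy--Schwarz inequality gives
\[
(T^\Omega f-1)_+^2\le\sum_{i\ge0}\delta_i^{-1}(T^\Omega f_i-\delta_i)_+^2\le\sum_{i\ge0}\delta_i^{-2}(T^\Omega f_i)^{p_i}.
\]
Finally, $\delta_i^{-2}2^{id/\rho}\lesssim2^{id/r}\lesssim\ell(|f|)^{d/r}$ wherever $f_i\ne0$. Summing over $i$ gives \eqref{e:mod}. \qed

\section{Proof of Theorem \ref{t:B} and optimality in Theorem \ref{t:A}}\label{s:B}

Identify $\T$ with $[0,1)$, and let $S_N$ be the Fourier projection onto the frequencies $|\nu|\le N$. In this section $C$ is an absolute constant, $\{x\}$ is the fractional part of $x$, and
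\[
U_N\coloneqq\Big[\frac34-\frac1{8N},\frac34+\frac1{8N}\Big].
\]

\begin{lemma}\label{l:seed}
For each integer $N\ge1$ there is a piecewise continuous function $g$ on $\T$ with $|g|=\sqrt2\,\ind_{[0,1/2)}$ such that $g_0\coloneqq S_Ng$ and $\gamma\coloneqq\|g_0\|_2^2$ satisfy
\[
\e^{-CN}\le\gamma\le\frac1{4N},\qquad|g_0|^2\ge\frac{\gamma N}2\quad\text{on }U_N .
\]
\end{lemma}

\begin{proof}
Every trigonometric polynomial $Q$ of degree at most $N$ satisfies the Remez-type inequality
\[
\|Q\|_\infty^2\le\e^{CN}\int_0^{1/2}|Q|^2 .
\]
Indeed, for $0\le t\le\frac14$, interpolate at the nodes $t+j/(8N)$, $0\le j\le2N$. The $j$-th Lagrange polynomial is bounded on the circle by $(4N)^{2N}/(j!\,(2N-j)!)\le\e^{CN}$. It remains to square and integrate in $t$.

It follows that the positive operator $Q\mapsto S_N(\ind_{[0,1/2)}Q)$ on these polynomials has an inverse of norm at most $\e^{CN}$. Let $D(t)=\sum_{|\nu|\le N}\e^{2\pi i\nu(t-3/4)}$. We can then find a polynomial $q$ and a number $c\ge\e^{-CN}$ with
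\[
S_N(\ind_{[0,1/2)}q)=cD,\qquad\|q\|_\infty\le\frac1{4N}.
\]
For a large integer $J$ define
\[
g(t)\coloneqq\sqrt2\,\ind_{[0,1/2)}(t)\,\frac{\e^{2\pi iJt}+q(t)}{1+\overline{q(t)}\,\e^{2\pi iJt}} .
\]
The fraction has modulus one, and it equals the uniformly convergent series
\[
q+(1-|q|^2)\sum_{m\ge1}(-\overline q)^{m-1}\e^{2\pi imJt}.
\]
By the Riemann--Lebesgue lemma, $S_Ng\to\sqrt2\,cD$ uniformly as $J\to\infty$. The limit has squared $L^2$ norm $\gamma_\infty=2c^2(2N+1)$, and $\gamma_\infty\le\|q\|_\infty^2\le(4N)^{-2}$. On $U_N$ we have $D\ge(2N+1)/\sqrt2$, so $2c^2D^2\ge\gamma_\infty N$. Any sufficiently large $J$ will do.
\end{proof}

We now run the amplification of \cite{SS,Krol26} with this function, keeping track of each scale separately.

\begin{proposition}\label{p:ex}
For each integer $N\ge1$ there exist an integer $n$ with $N\le n\le\e^{CN}$, sets $X,E_1,\dots,E_n\subset[0,1)$, a function $F$ on $\R$, and finite families of intervals $\Omega_1,\dots,\Omega_n$, with the following properties. The sets $E_k$ are pairwise disjoint, the intervals of all the families together are pairwise disjoint, and
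\begin{itemize}
\item[(i)] $|F|=2^{n/2}\ind_X$ and $\|F\|_2=1$;
\item[(ii)] $\M\ind_{E_1\cup\dots\cup E_n}\le5/N$ on $X$;
\item[(iii)] $|E_k|\ge2^{-k-2}/N$, and $(T^{\Omega_k}F)^2\ge2^{k-7}N/n$ on $E_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $g$, $g_0$ and $\gamma$ from Lemma \ref{l:seed}, and let $n=\lfloor1/(2\gamma)\rfloor$. Then $\frac14\le n\gamma\le\frac12$, so $N\le n\le\e^{CN}$ and $(1-\gamma)^n\ge\frac12$. For a large even integer $K$ put
\begin{gather*}
F(x)\coloneqq\ind_{[0,1)}(x)\prod_{j=1}^ng(K^jx),\qquad X\coloneqq\big\{x\in[0,1):\{K^jx\}<\tfrac12\text{ for }1\le j\le n\big\},\\
B_k\coloneqq\big\{x\in[0,1):\{K^jx\}<\tfrac12\text{ for }1\le j<k,\ \{K^kx\}\in U_N\big\}.
\end{gather*}
As $K$ is even, the conditions with $j<k$ are constant on each interval $K^{-k}[m,m+1)$, $m\in\Z$. Hence $|X|=2^{-n}$, which proves (i), and $|B_k|=2^{-k-1}/N$. The sets $B_k$ are disjoint, and we shall choose $E_k\subset B_k$.

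\emph{Proof of} (ii). A component $K^{-k}(m+U_N)$ of $B_k$ occupies a fraction $1/N$ of the interval $I=K^{-k}(m+[\frac58,\frac78])$. In turn, $I$ is the middle half of $K^{-k}(m+[\frac12,1))$. On this last interval, $k$ is the first index with $\{K^kx\}\ge\frac12$. So the intervals $I$, over all $k$ and $m$, are pairwise disjoint, and $\dist(I,X)\ge|I|/2$. If an interval $I'$ meets both $X$ and $I$, then $I\subset5I'$. Consequently $|I'\cap\bigcup_kB_k|\le5|I'|/N$ whenever $I'$ meets $X$.

\emph{Proof of} (iii). Let $J>N$ be an integer. Let $\Omega_k$ consist of the intervals
\[
\omega_{k,\nu}\coloneqq\sum_{j>k}\nu_jK^j+K^k\big(-N-\tfrac12,N+\tfrac12\big),\qquad\nu=(\nu_{k+1},\dots,\nu_n),
\]
where the $\nu_j$ are integers with $N<|\nu_j|\le J$. When $K$ is large in terms of $J$ and $n$, all these intervals are disjoint. To check this, take two distinct pairs $(k,\nu)$ and $(k',\nu')$ with $k\le k'$. Either $\nu_j\ne\nu_j'$ for some $j>k'$, and then the centers are at least $K^{k'+1}/2$ apart. Or else $k<k'$, and $\omega_{k,\nu}$ is at distance at least $(N+1)K^{k'}-O_J(K^{k'-1})$ from the center of $\omega_{k',\nu'}$.

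Let $P=S_Jg$ and $F_J(x)=\ind_{[0,1)}(x)\prod_{j=1}^nP(K^jx)$. This is a finite combination of the functions $\ind_{[0,1)}(x)\e^{2\pi i\xi x}$ with $\xi=\sum_j\mu_jK^j$ and $|\mu_j|\le J$. For large $K$, such a frequency lies in $\omega_{k,\nu}$ exactly when $|\mu_k|\le N$ and $\mu_j=\nu_j$ for $j>k$. Its distance to the endpoints of $\omega_{k,\nu}$ tends to infinity with $K$. Thus, with errors tending to zero in $L^2(\R)$ as $K\to\infty$,
\[
H_{\omega_{k,\nu}}F_J(x)=\ind_{[0,1)}(x)\,g_0(K^kx)\prod_{j<k}P(K^jx)\prod_{j>k}\widehat g(\nu_j)\e^{2\pi i\nu_jK^jx}+o(1).
\]
We now use three facts. The sum $\sum_{N<|\mu|\le J}|\widehat g(\mu)|^2$ tends to $1-\gamma$ as $J\to\infty$. The map $T^{\Omega_k}$ is $1$-Lipschitz on $L^2(\R)$. And by Weyl's criterion,
\[
\int_0^1\Phi(Kx,\dots,K^nx)\dd x\longrightarrow\int_{\T^n}\Phi\qquad(K\to\infty)
\]
for every Riemann integrable $\Phi$. Since $P\to g$ in $L^2(\T)$, the last fact allows us to replace $P$ with $g$ both in $F_J$ and in the product over $j<k$. We conclude that
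\[
\lim_{J\to\infty}\limsup_{K\to\infty}\|T^{\Omega_k}F-\Theta_k\|_2=0,
\]
where
\[
\Theta_k(x)\coloneqq\ind_{[0,1)}(x)\,(1-\gamma)^{\frac{n-k}2}\,|g_0(K^kx)|\prod_{j<k}|g(K^jx)| .
\]
On $B_k$ we have $\Theta_k^2\ge2^{k-3}\gamma N\ge2^{k-5}N/n$. Let $E_k$ be the subset of $B_k$ on which $(T^{\Omega_k}F)^2\ge2^{k-7}N/n$. Choose $J$ large, and then $K$ large. By Chebyshev's inequality, $|E_k|\ge|B_k|/2$ for all $k\le n$.
\end{proof}

\subsection{A single weight and a single family}
Translate the $N$-th example of Proposition \ref{p:ex} by $8^N$ in space. Modulate the examples, translating their frequency intervals accordingly, so that intervals belonging to different values of $N$ are disjoint. Properties (i)--(iii) are unaffected. Denote the resulting data by $F_N$, $X_N$, $E_{N,k}$, $\Omega_{N,k}$ and $n=n(N)$. Put
\[
G_N\coloneqq\bigcup_{k=1}^nE_{N,k},\qquad G\coloneqq\bigcup_{N\ge1}G_N .
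\]
For $x\in X_N$ we have
\[
\sum_{N'\ne N}\M\ind_{G_{N'}}(x)\le\sum_{N'\ne N}\frac1{|8^N-8^{N'}|-1}\le\frac1N .
\]
Fix $0<a<1/r$ and let $v\coloneqq(\M\ind_G)^a$. By (ii) and the Coifman--Rochberg theorem,
\begin{equation}\label{e:v}
v^r\in A_1(\R),\qquad v=1\ \text{ a.e.\ on }G,\qquad v\le(6/N)^a\ \text{ on }X_N .
\end{equation}
The implicit constants below do not depend on $N$.

\subsection{Optimality in Theorem \ref{t:A}}
Let $w=v^{\otimes d}$, so that $w^r\in A_1$. Let $\Omega$ consist of all products of $d$ intervals from $\bigcup_{N,k}\Omega_{N,k}$, and take $f=F_N^{\otimes d}$. Summing (iii) over $k$ in each variable gives
\begin{equation}\label{e:mass}
\int_{G_N^d}(T^\Omega f)^2\ge2^{-9d}.
\end{equation}
Recall that $|G_N^d|\le1$ and that $w=1$ almost everywhere on $G_N^d$. For $\lambda=2^{-9d/2-1}$, the left side of \eqref{e:mod} is therefore at least $\lambda^2$. On the other hand $|f|\le2^{nd/2}$ and $n\le\e^{CN}$, so $\ell(|f|/\lambda)\lesssim N$. By (i) and \eqref{e:v}, for $\beta\geq0$,
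\[
\int|f|^2\,\ell(|f|/\lambda)^\beta\,w\lesssim N^{\beta-ad}.
\]
If $\beta<d/r$, choose $a<1/r$ with $\beta<ad$ and let $N\to\infty$. Thus \eqref{e:mod} fails with the exponent $\beta$.

Next take $p=2+1/n$. Then $\|f\|^p_{L^p(w)}\lesssim N^{-ad}$, while \eqref{e:mass} and H\"older's inequality give $\|T^\Omega f\|_{L^p(w)}\gtrsim1$. Since $n\ge N$, the ratio of the two norms is at least a constant times $N^{ad/2}$. As $\log(\e/(p-2))\lesssim N$, estimate \eqref{e:Lp} fails with any exponent less than $ad/2$. This completes the proof of Theorem \ref{t:A}. \qed

\subsection{Proof of Theorem \ref{t:B}}
In one variable, the $k$-th scale produces squared height about $2^kN/n$ on a set of measure about $2^{-k}/N$. Each of these $n$ levels carries only a fraction $1/n$ of the energy, which is why the weak type bound survives. We use the last variable to spread each scale over a length proportional to its squared height.

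Choose $a<1/r$ with $\beta<a(d-1)$, and let $v$ be as in \eqref{e:v}. For $(x,y)\in\R^{d-1}\times\R$ define
\[
w(x,y)\coloneqq\prod_{j=1}^{d-1}v(x_j),\qquad f(x,y)\coloneqq h(y)\prod_{j=1}^{d-1}F_N(x_j),\qquad h\coloneqq\ind_{[-1/2,1/2]} .
\]
Then $w^r\in A_1$, $\|f\|_2=1$, and $|f|$ is a multiple of an indicator. For $\mathbf k\in\{1,\dots,n\}^{d-1}$ let $\delta_{\mathbf k}\coloneqq2^{-(k_1+\dots+k_{d-1})}$. Let $\Omega$ be the family of all rectangles
\[
\omega_1\times\dots\times\omega_{d-1}\times\eta,\qquad\omega_j\in\Omega_{N,k_j},\quad\eta\subset[0,\tfrac12)\text{ dyadic},\quad|\eta|=\delta_{\mathbf k},
\]
as $N$ and $\mathbf k$ vary. The first $d-1$ sides determine $N$ and $\mathbf k$, so these rectangles are pairwise disjoint.

We have $\widehat h\ge2/\pi$ on $[0,\frac12]$. If $\eta\subset[0,\frac12)$ has length $\delta$ and $|y|\le1/(4\delta)$, then
\[
|H_\eta h(y)|\ge\int_\eta\widehat h(\xi)\cos\big(2\pi(\xi-c_\eta)y\big)\dd\xi\ge\frac\delta3 .
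\]
There are $1/(2\delta)$ dyadic intervals of this length in $[0,\frac12)$, so $\sum_\eta|H_\eta h(y)|^2\ge\delta/18$. Together with (iii), this shows that
\[
(T^\Omega f)^2\ge\frac{\delta_{\mathbf k}}{18}\prod_{j=1}^{d-1}\frac{2^{k_j-7}N}{n}=\frac1{18}\Big(\frac{N}{2^7n}\Big)^{d-1}\eqqcolon2\lambda^2
\]
on the set
\[
Z_{\mathbf k}\coloneqq E_{N,k_1}\times\dots\times E_{N,k_{d-1}}\times\Big[-\frac1{4\delta_{\mathbf k}},\frac1{4\delta_{\mathbf k}}\Big].
\]
The level $\lambda$ does not depend on $\mathbf k$. The $n^{d-1}$ sets $Z_{\mathbf k}$ are disjoint, each has measure at least $\frac12(4N)^{1-d}$, and $w=1$ almost everywhere on them. Hence
\[
\lambda^2\,w(\{T^\Omega f>\lambda\})\gtrsim1 .
\]
However, $|f|/\lambda\lesssim(n2^n)^{(d-1)/2}$ and $n\le\e^{CN}$, so $\ell(|f|/\lambda)\lesssim N$. By \eqref{e:v},
\[
\int|f|^2\,\ell(|f|/\lambda)^\beta\,w\lesssim N^{\beta-a(d-1)}\longrightarrow0\qquad(N\to\infty).
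\]
Thus \eqref{e:weak} fails for every constant $C$. Since $|f|$ is a multiple of an indicator, $\|f\|_{L^{2,1}(w)}\simeq\|f\|_{L^2(w)}$, and the last assertion of the theorem follows. \qed

\end{document}
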